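\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{An elementary proof of the cutoff profile for the Rudvalis shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

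\begin{document}
\maketitle

\begin{abstract}
In the Rudvalis shuffle, a fair coin sends the top card to the last or the next-to-last position of an $n$-card deck. Jiang recently proved that after $\frac{n^3}{8\pi^2}(\log n+2s)$ moves the total-variation distance from uniform tends to $\erf(e^{-s}/2)$, and the chi-square divergence tends to $\exp(2e^{-2s})-1$. We give a short, self-contained proof of both limits. It uses neither the octopus theorem nor the representation theory of the symmetric group.

The upper bound starts from the fact that the $L^2$ cost of exchanging two positions obeys the triangle inequality. Following these costs through $n$ moves compares the shuffle directly with a long-range interchange process whose one-card spectrum is explicit. An exponential martingale then shows that the density of the shuffled deck is close in $L^2$ to the exponential of a single asymptotically Gaussian statistic.
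\end{abstract}

\tableofcontents

\section{Introduction and earlier work}

\subsection{The shuffle and its history}
Take the top card of a deck of $n$ labelled cards and toss a fair coin. On heads put the card at the bottom, and on tails put it just above the bottom card. This shuffle, due to Rudvalis, appears in Diaconis's book~\cite{Diaconis}. Hildebrand~\cite{Hildebrand} showed that $O(n^3\log n)$ moves mix the deck. Wilson~\cite{Wilson} used a complex one-card eigenfunction to show that $(1-o(1))n^3\log n/(8\pi^2)$ moves are necessary. Jiang~\cite{Jiang} proved that Wilson's constant is correct and found the limit profile.

There are parallel results for reversible dynamics. Lacoin~\cite{Lacoin} obtained a Gaussian profile for exclusion on the cycle, and Defant~\cite{Defant} proved cutoff for adjacent transpositions on the cycle. Hermon, Kozma and Salez~\cite{HKS} proved cutoff for a large class of exclusion processes. They use the octopus inequality of Caputo, Liggett and Richthammer~\cite{CLR} to replace short jumps by long ones, for which particles seldom obstruct each other. Alon~\cite{Alon} and Jiang~\cite{Jiang} carry this idea over to labelled cards by extending functions of ordered tuples by zero.

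This paper simplifies Jiang's proof. We keep its plan, in which a sharp chi-square bound is matched by one Gaussian statistic, and remove most of the machinery used to carry that plan out. Section~\ref{sec:discussion} records which steps are borrowed and which are replaced. No result of the papers just cited is assumed.

\subsection{Main result}
Write $\pi$ for the uniform measure on $\Sn$, and $\mu_t$ for the law of the deck after $t$ moves. By relabelling the cards we may start from the identity. With $h_t=d\mu_t/d\pi$, the two distances of interest are
\[
 d_n(t)=\tfrac12\E_\pi|h_t-1|,\qquad \chi_n^2(t)=\E_\pi h_t^2-1 .
\]

\begin{theorem}[Cutoff profile; Jiang~\cite{Jiang}]\label{thm:main}
Fix $s\in\R$ and let $t_n(s)=\floor{\frac{n^3}{8\pi^2}(\log n+2s)}$. As $n\to\infty$,
\begin{align}
 d_n(t_n(s))&\longrightarrow 2\Phi\!\left(\frac{e^{-s}}{\sqrt2}\right)-1=\erf\!\left(\frac{e^{-s}}2\right),\label{eq:tv}\\
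 \chi_n^2(t_n(s))&\longrightarrow\exp(2e^{-2s})-1,\label{eq:chi}
\end{align}
where $\Phi$ denotes the distribution function of $N(0,1)$.
\end{theorem}

\subsection{Where the constant comes from}
Let $L$ be the interchange operator that exchanges positions at cyclic distance at most $k$, where $\sqrt n\ll k\ll n$. We shall see that, for squared norms, $n$ moves of the shuffle are worth at least time $(6+o(1))/k^3$ of the semigroup $e^{-uL}$. The one-card spectral gap of $L$ is asymptotic to $4\pi^2k^3/(3n^2)$. The product of these quantities is asymptotic to $8\pi^2/n^2$, whatever the value of $k$. Each card has two slowest modes, so after $t$ moves their total weight is about $2n\exp(-8\pi^2t/n^3)$. At $t_n(s)$ this is $2e^{-2s}$.

\subsection{Plan of the proof}
Section~\ref{sec:comparison} proves the comparison with $L$. The triangle inequality turns one move into a scalar recursion for $n$ edge lengths, and the same inequality passes from edges to distant pairs.

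Section~\ref{sec:chi} sorts functions by the number $r$ of cards on which they depend. When $r\le n/\log^5n$, the cards may be treated as independent. Larger $r$ are handled by a crude bound for the complete graph, which comes from expanding one square. The single range $k\approx n/\log n$ serves in both cases.

Section~\ref{sec:gauss} constructs a statistic $W$ and finds its limiting Laplace transform under $\pi$ and under the shuffled law. With $a=\sqrt2e^{-s}$, Section~\ref{sec:finish} deduces
\begin{equation}\label{eq:L2}
 \bigl\|h_{t_n(s)}-e^{aW-a^2/2}\bigr\|_{L^2(\pi)}\longrightarrow0,
\end{equation}
which contains both parts of the theorem.

\section{Notation and background}

\subsection{The shuffle as an operator}
Positions are $[n]=\{1,\dots,n\}$, numbered from the top and added modulo $n$. We take $n$ large unless stated otherwise, and implied constants may depend on fixed parameters such as $s$. A deck is a permutation $\sigma$, with $\sigma(c)$ the position of card $c$. Let $\rho(x)=x-1$ and $\tau=(1\;n)$. A move replaces $\sigma$ by $\rho\sigma$ or by $\rho\tau\sigma$, with equal probabilities.

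We work in the real Hilbert space $L^2(\pi)$. The operators $(U_gf)(\sigma)=f(g^{-1}\sigma)$ are orthogonal and satisfy $U_gU_{g'}=U_{gg'}$. We write $U_{xy}$ when $g$ is the transposition $(x\;y)$. A subspace is \emph{invariant} if every $U_g$ preserves it. Put
\[
 P=\tfrac12(I+U_\tau),\qquad R=U_\rho P,\qquad K=R^n .
\]
Then $P$ is an orthogonal projection, $R$ is a contraction, and $h_t=R^th_0$. Each column of the matrix $R^t$ is a rearrangement of $\mu_t$, so
\begin{equation}\label{eq:HS}
 \norm{h_t}^2=n!\sum_\sigma\mu_t(\sigma)^2=\norm{R^t}_{\HS}^2 .
\end{equation}

\subsection{Two facts from linear algebra}
For symmetric operators, $X\succeq Y$ means that $X-Y$ is positive semidefinite. The symbols $\Tr_H$ and $\norm{\cdot}_{\HS(H)}$ denote the trace and the Hilbert--Schmidt norm of a restriction to $H$. We use the min--max principle for eigenvalues and H\"older's inequality for Schatten norms~\cite[Chapters III and IV]{Bhatia}. The latter gives, for any square matrix $X$ and integer $m\ge1$,
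\begin{equation}\label{eq:holder}
 \norm{X^m}_{\HS}^2\le\Tr\,(XX^*)^m .
\end{equation}

\subsection{Interchange operators}
For $1\le j<n$, for $B\subseteq[n]$, and for a range $1\le k<n/2$ to be chosen later, define
\[
 A_j=\sum_{x\in[n]}(I-U_{x,x+j}),\qquad
 C_B=\sum_{\{x,y\}\subseteq B}(I-U_{xy}),\qquad
 L=\sum_{j=1}^kA_j .
\]
Every term $I-U_{xy}$ lies between $0$ and $2I$. The operator $L$ has one such term for each edge of the graph $G$ that joins positions at cyclic distance at most $k$. This graph is circulant, so its Laplacian has eigenvalues
\begin{equation}\label{eq:omega}
 \omega(\xi)=2\sum_{j=1}^k\Bigl(1-\cos\frac{2\pi j\xi}n\Bigr)
 =2k+1-\frac{\sin((2k+1)\pi\xi/n)}{\sin(\pi\xi/n)},\qquad 1\le\xi\le n-1,
\end{equation}
on the functions with sum zero.

\section{A metric comparison with long-range interchange}\label{sec:comparison}

For $f\in L^2(\pi)$ and distinct positions $x,y$, put
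\[
 D_f(x,y)=\norm{f-U_{xy}f},\qquad\text{so that}\qquad D_f(x,y)^2=2\ip f{(I-U_{xy})f}.
\]
The first lemma is known. It is equivalent to the three-vertex case of the octopus inequality~\cite{CLR}; see also Chen's moving particle lemma~\cite{Chen} and, for qubits, \cite{RR}. This case has a very short proof.

\begin{lemma}[Triangle inequality]\label{lem:triangle}
For distinct $x,y,z$, we have $D_f(x,z)\le D_f(x,y)+D_f(y,z)$.
\end{lemma}
\begin{proof}
Write $U_1=U_{xy}$, $U_2=U_{yz}$, $U_3=U_{xz}$. The antisymmetrizer
\[
 \Pi=\tfrac16(I+U_1U_2+U_2U_1-U_1-U_2-U_3)
\]
is an orthogonal projection with $U_i\Pi=\Pi U_i=-\Pi$. For $g=f-\Pi f$, the equation $\Pi g=0$ reads
\[
 (I-U_3)g=U_1(I-U_2)g+U_2(I-U_1)g .
\]
This proves the inequality for $g$. On each of the three pairs, $D_f^2=D_g^2+4\norm{\Pi f}^2$. Adding one nonnegative constant to all three squares preserves the triangle inequality.
\end{proof}

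\begin{lemma}[Norm lost in $n$ moves]\label{lem:loss}
Let $\cE(f)=\norm f^2-\norm{Kf}^2$ and $c_j=\frac12(j+\sqrt{2j})^2$. For $1\le j<n$,
\[
 \ip{Kf}{A_jKf}\le c_j\,\cE(f).
\]
\end{lemma}
\begin{proof}
Give the edge $(x,x+1)$ the length $\ell_t(x)=D_{R^tf}(x,x+1)$ at time $t$. Put
$\delta_t=\frac12\ell_t(n)=\norm{(I-P)R^tf}$. By Pythagoras, $\delta_t^2=\norm{R^tf}^2-\norm{R^{t+1}f}^2$, so $\sum_{t=0}^{n-1}\delta_t^2=\cE(f)$.

For any function $g$, convexity of the norm gives
\[
 D_{Rg}(x-1,y-1)=D_{Pg}(x,y)\le\tfrac12D_g(x,y)+\tfrac12D_g(\tau x,\tau y).
\]
Also $D_{Pg}(n,1)=0$. Apply this to each edge, using Lemma~\ref{lem:triangle} for the pairs $(n-1,1)$ and $(n,2)$:
\begin{align*}
 \ell_{t+1}(x)&\le\ell_t(x+1)\quad(1\le x\le n-3), & \ell_{t+1}(n-1)&=0,\\
 \ell_{t+1}(n-2)&\le\ell_t(n-1)+\delta_t, & \ell_{t+1}(n)&\le\ell_t(1)+\delta_t .
\end{align*}
In words, the edge $(n,1)$ gives at most half of its length to each neighbour, and then the cycle rotates.

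It follows that $\ell_{t+1}(n-2)\le\delta_t$ for $t\ge1$, and each later move carries this bound one position up. Hence $\ell_n(x)\le\delta_{x+1}$ for $1\le x\le n-2$, and $\ell_n(n)\le\ell_{n-1}(1)+\delta_{n-1}\le\delta_1+\delta_{n-1}$. Therefore
\[
 \sum_{x=1}^{n-1}\ell_n(x)^2\le\cE(f),\qquad \ell_n(n)^2\le2\cE(f).
\]

By Lemma~\ref{lem:triangle} again, $D_{Kf}(x,x+j)\le\sum_{i=0}^{j-1}\ell_n(x+i)$. View the right side as a vector indexed by $x$. It is the sum of $j$ translates of $\ell_n\mathbf 1_{[n-1]}$ and of $\ell_n(n)$ times the indicator of $j$ sites. Its Euclidean norm is thus at most $(j+\sqrt{2j})\sqrt{\cE(f)}$. Squaring and dividing by two proves the lemma.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $H$ be invariant. Put $v=c_1+\dots+c_k$ and $\theta=1/(v+2nk)$.
\begin{itemize}
\item[(a)] For every integer $m\ge1$, $\ \norm{K^m}_{\HS(H)}^2\le\Tr_He^{-m\theta L}$.
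\item[(b)] If $r\ge0$ and $C_{[n]}\succeq\frac{nr}2I$ on $H$, then $\norm{Kf}^2\le(1+r/n^2)^{-1}\norm f^2$ for all $f\in H$.
\end{itemize}
\end{lemma}
\begin{proof}
Restrict all operators to $H$. Summing Lemma~\ref{lem:loss} over $j\le k$ shows that $(I+L/v)^{1/2}K$ is a contraction. So is its adjoint, which means $KK^*\preceq(I+L/v)^{-1}$. By \eqref{eq:holder} and min--max,
\[
 \norm{K^m}_{\HS(H)}^2\le\Tr_H(I+L/v)^{-m}.
\]
Each eigenvalue $x$ of $L$ lies in $[0,2nk]$, so $\log(1+x/v)\ge x/(v+x)\ge\theta x$. This proves (a).

For (b), sum Lemma~\ref{lem:loss} over all $j<n$. Since $\sum_jA_j=2C_{[n]}$ and $\sum_jc_j\le\sum_j3j^2\le n^3$, we get $nr\norm{Kf}^2\le n^3\cE(f)$.
\end{proof}

\section{The chi-square bound in the cutoff window}\label{sec:chi}

\subsection{Functions of a set of cards}
For a set $S$ of cards, let $\cF_S$ consist of the functions that depend only on the positions of those cards. Let $H_S$ be the orthogonal complement of $\sum_{i\in S}\cF_{S\setminus\{i\}}$ in $\cF_S$; thus $H_\varnothing$ is the space of constants. All these spaces are invariant. If $|S|=r$, we identify $\cF_S$ with the functions on injective $r$-tuples of positions. Then $H_S$ consists of those that sum to zero in each coordinate when the others are fixed, and $\dim H_S\le n^r$.

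\begin{lemma}[Splitting a trace]\label{lem:split}
For any deck size, if $X\succeq0$ is a linear combination of the operators $U_g$, then
\[
 \Tr_{\cF_S}X\le\sum_{S'\subseteq S}\Tr_{H_{S'}}X .
\]
\end{lemma}
\begin{proof}
By induction on $|S|$, the spaces $H_{S'}$ with $S'\subseteq S$ span $\cF_S$. Take an eigenbasis of $X$ in each, and extract from their union a basis of $\cF_S$. The discarded eigenvalues are nonnegative.
\end{proof}

The next lemma is the zero-extension argument of~\cite{Alon,Jiang}, applied to the graph $G$.

\begin{lemma}[Comparison with independent cards]\label{lem:free}
For $|S|=r$ and $u\ge0$,
\[
 \Tr_{H_S}e^{-uL}\le\Bigl(e^{ur}\sum_{\xi=1}^{n-1}e^{-u\omega(\xi)}\Bigr)^r .
\]
\end{lemma}
\begin{proof}
Use counting measure on tuples, and extend $f\in H_S$ by zero to a function $F$ on $[n]^r$. Let $\widetilde L$ be the Laplacian of the $r$-fold Cartesian power of $G$. Then $\ip F{\widetilde LF}$ is the sum of the squared increments of $F$ over the edges of that graph. An edge between two injective tuples moves one card to a vacant position, and its term also occurs in $\ip f{Lf}$. An injective tuple has at most $r^2$ noninjective neighbours. Therefore
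\[
 \ip F{\widetilde LF}\le\ip f{(L+r^2I)f}.
\]
The map $f\mapsto F$ is an isometry into the space of functions on $[n]^r$ with sum zero in every coordinate. On that space, $\widetilde L$ has eigenvalues $\omega(\xi_1)+\dots+\omega(\xi_r)$ with $1\le\xi_1,\dots,\xi_r\le n-1$. By min--max, the $i$th smallest of these is at most the $i$th smallest eigenvalue of $L+r^2I$ on $H_S$. Exponentiate and sum.
\end{proof}

\subsection{Two crude bounds from the complete graph}
The spectrum of $C_{[n]}$ is classically computed from characters~\cite{DS}. The estimate needed here can be proved directly.

\begin{lemma}[Complete-graph gap]\label{lem:gap}
For any deck size $n$ and $|S|=r$, we have $C_{[n]}\succeq\frac{nr}2I$ on $H_S$.
\end{lemma}
\begin{proof}
Let $(V_{ij}f)(\sigma)=f(\sigma\circ(i\;j))$ exchange the \emph{cards} $i$ and $j$. A sum over all pairs of positions is a sum over all pairs of cards, so $C_{[n]}=\sum_{i<j}(I-V_{ij})$. Take a unit vector $f\in H_S$. The vanishing of its coordinate sums says that
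\begin{equation}\label{eq:harmonic}
 \sum_{c\notin S}V_{jc}f=-f\qquad(j\in S).
\end{equation}
For distinct $i,j\in S$ and $c\notin S$ we have $V_{jc}V_{ic}=V_{ij}V_{jc}$. So \eqref{eq:harmonic} gives
$\sum_{c\notin S}\ip{V_{jc}f}{V_{ic}f}=-\ip f{V_{ij}f}$, and hence
\[
 0\le\sum_{c\notin S}\Bigl\|\sum_{i\in S}V_{ic}f\Bigr\|^2
 =r(n-r)-2\sum_{\{i,j\}\subseteq S}\ip f{V_{ij}f}.
\]
Thus the pairs inside $S$ contribute at least $\binom r2-\frac12r(n-r)$ to $\ip f{C_{[n]}f}$. By \eqref{eq:harmonic}, the pairs with exactly one card in $S$ contribute $r(n-r+1)$. The other pairs contribute zero. The total is at least $r(n+1)/2$.
\end{proof}

\begin{lemma}[Block bound]\label{lem:block}
Suppose $[n]$ is divided into $q$ intervals, each of whose lengths $b$ satisfies $b\le k$ and $be^{-ub/2}\le1$. Then, for $|S|=r$,
\[
 \Tr_{\cF_S}e^{-uL}\le(2q)^r .
\]
\end{lemma}
\begin{proof}
Each interval $B$ is a clique of $G$, so $L\succeq\sum_BC_B$. By min--max, it suffices to bound the trace of $\exp(-u\sum_BC_B)$. Sort the injective tuples into at most $q^r$ classes according to the interval occupied by each card. The operator preserves the functions supported on a class, and acts on them as a tensor product over the intervals. Consider an interval of length $b$ holding $i$ cards of $S$. By Lemmas~\ref{lem:split} and~\ref{lem:gap} for a deck of size $b$, its factor has trace at most
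\[
 \sum_{j=0}^i\binom ij b^je^{-ubj/2}=(1+be^{-ub/2})^i\le2^i .
\]
Each class therefore contributes at most $2^r$.
\end{proof}

\subsection{Summing over sets of cards}
\begin{proposition}[Upper bound]\label{prop:upper}
For every fixed $s\in\R$, $\ \limsup_n\norm{h_{t_n(s)}}^2\le\exp(2e^{-2s})$.
\end{proposition}
\begin{proof}
Let $m=\floor{t_n(s)/n}$. Since $R$ is a contraction, \eqref{eq:HS} and Lemma~\ref{lem:split} give
\begin{equation}\label{eq:sum}
 \norm{h_{t_n(s)}}^2\le\norm{K^m}_{\HS}^2\le\sum_{S\subseteq[n]}\norm{K^m}_{\HS(H_S)}^2 .
\end{equation}
Choose $q=\ceil{\log n}$ and $k=\ceil{n/q}$. Then $\theta=6k^{-3}(1+O(k^{-1/2}))$, and $u=m\theta$ has order $(\log n)^4/n$.

\emph{Sets of size $r\le n/\log^5n$.} For $\xi=1,2$, Taylor expansion in \eqref{eq:omega} gives
\[
 \omega(\xi)=\frac{4\pi^2\xi^2k^3}{3n^2}\bigl(1+O(\log^{-2}n)\bigr),
 \qquad\text{so}\qquad u\,\omega(\xi)=\xi^2(\log n+2s)+o(1).
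\]
Moreover $\omega(\xi)\ge\omega(2)$ for $2\le\xi\le n/2$. Indeed, the first formula in \eqref{eq:omega} increases with $\xi$ up to $n/(2k)$. Beyond that point $\sin(\pi\xi/n)\ge2\xi/n\ge1/k$, so the second formula gives $\omega(\xi)\ge k$, whereas $\omega(2)=o(k)$. As $\omega(n-\xi)=\omega(\xi)$, we conclude that
\[
 n\sum_{\xi=1}^{n-1}e^{-u\omega(\xi)}\longrightarrow2e^{-2s}.
\]
In the present range $ur=O(1/\log n)$, and there are at most $n^r/r!$ sets of size $r$. By Lemmas~\ref{lem:transfer}(a) and~\ref{lem:free}, they contribute at most $(2e^{-2s}+o(1))^r/r!$ to \eqref{eq:sum}, with $o(1)$ independent of $r$. The sum over this range is at most $\exp(2e^{-2s})+o(1)$.

\emph{Sets of size $r>n/\log^5n$.} Let $m'=\floor{m/2}$. Divide $[n]$ into $q$ intervals of lengths $b\in\{\floor{n/q},\ceil{n/q}\}$. Since $m'\theta b$ has order $\log^3n$, Lemma~\ref{lem:block} applies at time $m'\theta$. Use Lemma~\ref{lem:transfer}(a) for $m'$ factors of $K^m$, and Lemmas~\ref{lem:transfer}(b) and~\ref{lem:gap} for the others:
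\[
 \norm{K^m}_{\HS(H_S)}^2\le(1+r/n^2)^{-m'}\,\Tr_{\cF_S}e^{-m'\theta L}\le n^{-r/200}(2q)^r .
\]
The last step uses $m'\sim n^2\log n/(16\pi^2)$ and $16\pi^2<200$. The number of sets of size $r$ is at most $(en/r)^r\le(e\log^5n)^r$. So this range contributes at most
$\sum_{r\ge1}(2eq\,n^{-1/200}\log^5n)^r$, which tends to zero.
\end{proof}

\section{A martingale and its Gaussian limit}\label{sec:gauss}

Fix $s$, and write $T=t_n(s)$, $a=\sqrt2e^{-s}$ and $\zeta=e^{2\pi i/n}$. We run the shuffle $(\sigma_t)$ either from the \emph{ordered start} $\sigma_0=\id$ or from the \emph{uniform start} $\sigma_0\sim\pi$.

\subsection{The one-card eigenfunction}
A card at $x\in\{2,\dots,n-1\}$ moves to $x-1$. A card at $1$ or $n$ moves to $n-1$ or $n$ with equal probabilities. The slow complex mode of this chain goes back to Wilson~\cite{Wilson}; we use the form given in~\cite{Jiang}.

\begin{lemma}[Slow mode]\label{lem:mode}
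For large $n$, the one-card chain has an eigenfunction $\phi$ with eigenvalue
\[
 \lambda=\exp\Bigl(\frac{2\pi i}n-\frac{4\pi^2}{n^3}+O(n^{-4})\Bigr),
\]
such that $\phi(n)-\phi(n-1)=2(1-\lambda)$ and $\zeta^x\phi(x)=1+O(1/n)$ uniformly in $x$.
\end{lemma}
\begin{proof}
Set $\phi(x)=\lambda^{1-x}$ for $x<n$, and $\phi(n)=1$. The eigenfunction equations reduce to $\phi(n-1)=2\lambda-1$, that is, $\lambda^{n-2}(2\lambda-1)=1$. Near zero, let
$\psi(z)=\log(2e^z-1)-2z=-z^2+O(z^3)$. Then $\lambda=e^{\eta/n}$ is a solution whenever
\[
 \eta+\psi(\eta/n)=2\pi i .
\]
The implicit function theorem, with parameter $1/n$, provides a root $\eta\to2\pi i$. The equation gives first $\eta=2\pi i+O(n^{-2})$ and then $\eta=2\pi i-4\pi^2/n^2+O(n^{-3})$. All the claims follow.
\end{proof}

\subsection{The statistic and its increments}
Define
\[
 Z(\sigma)=\sqrt{\frac2n}\sum_{c=1}^n\zeta^c\phi(\sigma(c)),\qquad
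 W=|\lambda|^T\,\Re(\lambda^{-T}Z),\qquad
 M_t=|\lambda|^T\,\Re\bigl(\lambda^{-t}Z(\sigma_t)\bigr).
\]
By Lemma~\ref{lem:mode}, $(M_t)$ is a martingale with $M_T=W(\sigma_T)$, and $|\lambda|^T\sim e^{-s}/\sqrt n$. Since $Z=O(\sqrt n)$, the initial value $M_0$ is uniformly bounded. We have $Z(\id)\sim\sqrt{2n}$. Under $\pi$, the expectation of $\phi(\sigma(c))\overline{\phi(\sigma(c'))}$ is the same bounded number for all $c\ne c'$, while $\sum_{c\ne c'}\zeta^{c-c'}=-n$. Hence $\E_\pi|Z|^2=O(1)$. It follows that, in probability,
\begin{equation}\label{eq:M0}
 M_0\to a\quad\text{(ordered start)},\qquad M_0\to0\quad\text{(uniform start)}.
\end{equation}

Let $\alpha_t$ and $\beta_t$ be the top and bottom cards at time $t$. The two possible values of $\sigma_{t+1}$ differ only in how these cards fill positions $n-1$ and $n$. Given the past, therefore, $M_{t+1}-M_t=\pm\Delta_t$ with a fair sign, where
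\[
 \Delta_t=\Re\bigl(\kappa_t(\zeta^{\alpha_t}-\zeta^{\beta_t})\bigr),\qquad
 \kappa_t=\sqrt{2/n}\,(1-\lambda)\,|\lambda|^T\lambda^{-t-1}.
\]
Put $w_t=|\kappa_t|^2=\frac2n|1-\lambda|^2|\lambda|^{2(T-t-1)}$. Both $\frac2n|1-\lambda|^2$ and $1-|\lambda|^2$ are asymptotic to $8\pi^2/n^3$. Summing geometric series gives, for $0\le t_0\le T$,
\begin{equation}\label{eq:weights}
 \max_{t<T}w_t=O(n^{-3}),\qquad\sum_{t<T}w_t\to1,\qquad
 \sum_{t<t_0}w_t=O\bigl(|\lambda|^{2(T-t_0)}\bigr).
\end{equation}
Since $\Delta_t^2\le4w_t$, the quadratic variation $\Sigma=\sum_{t<T}\Delta_t^2$ is uniformly bounded.

\subsection{Concentration of the quadratic variation}
\begin{lemma}[Quadratic variation]\label{lem:qv}
From either start, $\Sigma\to1$ in probability.
\end{lemma}
\begin{proof}
Write $\Delta_t^2=w_t(1+Y_t)$. Then $|Y_t|\le3$, and we must show that $\sum_{t<T}w_tY_t\to0$. For each $t$, the variable $Y_t$ is a fixed function of $(\alpha_t,\beta_t)$. This function has mean zero on a pair of independent uniform labels, because $\sum_c\zeta^c=\sum_c\zeta^{2c}=0$.

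Consider the uniform start. Fix $t\le t'$ and condition on the coins tossed between these times. The cards $\alpha_t,\beta_t,\alpha_{t'},\beta_{t'}$ then occupy known positions of the uniform deck $\sigma_t$. If these four positions are distinct, the four labels are within $O(1/n)$ in total variation of independent uniform labels. Hence
\[
 |\E\,Y_tY_{t'}|\le O(1/n)+9p_{t'-t},
\]
where $p_j$ is the probability that $\{\alpha_0,\beta_0\}$ meets $\{\alpha_j,\beta_j\}$.

A card visits position $n-1$ at most once in any $n-1$ consecutive times, since it must reach the top before returning. From $\{1,n\}$ it moves to $n-1$ with probability $1/2$. Its expected number of visits to $\{1,n\}$ in any $n-1$ consecutive times is therefore at most two. So any $n-1$ consecutive $p_j$ have sum at most four, and $\sum_{j<T}p_j=O(n^2\log n)$. With \eqref{eq:weights}, this gives
\begin{equation}\label{eq:second}
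 \E\Bigl(\sum_{t_0\le t<T}w_tY_t\Bigr)^2=O\Bigl(\frac{\log n}n\Bigr)
\end{equation}
uniformly in $t_0$. Taking $t_0=0$ settles the uniform start.

For the ordered start, let $t_0$ be the least integer with $\norm{h_{t_0}}\le n^{1/4}$. For every fixed $s'$, Proposition~\ref{prop:upper} gives $t_0\le t_n(s')$ for large $n$. Thus $(T-t_0)/n^3\to\infty$, and by \eqref{eq:weights} the terms with $t<t_0$ contribute $o(1)$. The law of $(\sigma_t)_{t_0\le t\le T}$ has density $h_{t_0}(\sigma_{t_0})$ with respect to its law under the uniform start. By Cauchy--Schwarz and \eqref{eq:second},
\[
 \E\Bigl|\sum_{t_0\le t<T}w_tY_t\Bigr|=O\Bigl(n^{1/4}\sqrt{\frac{\log n}n}\Bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Laplace transforms}
\begin{proposition}[Gaussian shift]\label{prop:laplace}
For every fixed $y\in\R$,
\[
 \E_\pi e^{yW}\longrightarrow e^{y^2/2},\qquad
 \E_{\mu_T}e^{yW}\longrightarrow e^{ay+y^2/2}.
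\]
\end{proposition}
\begin{proof}
From either start, put
\[
 \Gamma_y=\prod_{t<T}\cosh(y\Delta_t),\qquad N_y=e^{y(M_T-M_0)}/\Gamma_y .
\]
The signs are fair, so successive conditioning gives $\E N_y=1$. We have $1\le\Gamma_y\le e^{y^2\Sigma/2}=O(1)$. Hence $N_y^2\le\Gamma_{2y}N_{2y}$ has bounded expectation. Also $\log\Gamma_y=y^2\Sigma/2+O(n^{-3})$, because $\sum_t\Delta_t^4=O(n^{-3})$.

Now write $e^{yM_T}=N_y\cdot e^{yM_0}\Gamma_y$. The factor $e^{yM_0}\Gamma_y$ is uniformly bounded. By \eqref{eq:M0} and Lemma~\ref{lem:qv}, it converges in probability, and so in $L^2$, to the constant claimed for the given start. Since $N_y$ has mean one and is bounded in $L^2$, the expectation of $e^{yM_T}$ tends to the same constant.
\end{proof}

\section{From one statistic to the whole deck}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=e^{aW-a^2/2}$. Proposition~\ref{prop:laplace} gives
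\[
 \norm g^2=e^{-a^2}\E_\pi e^{2aW}\to e^{a^2},\qquad
 \ip{h_T}g=e^{-a^2/2}\E_{\mu_T}e^{aW}\to e^{a^2}.
\]
Proposition~\ref{prop:upper} says that $\limsup\norm{h_T}^2\le e^{a^2}$. Therefore
\[
 \limsup_n\norm{h_T-g}^2\le e^{a^2}-2e^{a^2}+e^{a^2}=0,
\]
which is \eqref{eq:L2}. In particular $\norm{h_T}^2\to e^{a^2}$, and this is \eqref{eq:chi}.

Convergence of the Laplace transforms implies that $W$ under $\pi$ converges in law to a standard normal variable $X$. The functions $g$ are bounded in $L^2(\pi)$, hence uniformly integrable. So
\[
 d_n(T)=\tfrac12\E_\pi|g-1|+o(1)\longrightarrow\tfrac12\E\bigl|e^{aX-a^2/2}-1\bigr| .
\]
The limit is the total-variation distance between $N(a,1)$ and $N(0,1)$, namely $2\Phi(a/2)-1$. Since $a/2=e^{-s}/\sqrt2$, this is \eqref{eq:tv}.
\end{proof}

\section{Comparison with the earlier proof}\label{sec:discussion}

\subsection{What is retained}
Besides the theorem and the overall plan, the following ideas come from Jiang~\cite{Jiang}:
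\begin{itemize}
\item bounding the energy of $Kf$ by the norm lost, and passing to a trace through singular values;
\item the trace form of zero extension, and the use of blocks for functions of many cards;
\item the deck statistic, the near-independence of disjoint pairs of cards, and the use of the chi-square bound to move a stationary estimate to the ordered start.
\end{itemize}
The idea of lengthening jumps to make collisions harmless is due to Hermon, Kozma and Salez~\cite{HKS}. The spaces $H_S$ are a version of the classical Hoeffding decomposition, and they appear in~\cite{Alon,Jiang}. The exponential martingale in Proposition~\ref{prop:laplace} is a standard device.

\subsection{What is removed}
The main change is Lemma~\ref{lem:loss}. It goes from the shuffle to long jumps in one step. The exceptional edge $(n,1)$ then costs only the lower-order term $\sqrt{2j}$, and the comparison graph can be taken translation invariant. The table lists this and the other replacements; the numbers on the left refer to~\cite{Jiang}.

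\begin{center}
\small
\begin{tabularx}{\textwidth}{@{}XX@{}}
\toprule
Earlier proof & Present proof\\
\midrule
Octopus theorem and heat-kernel smoothing (Lemma 3.1)
 & Triangle inequality on three positions\\[3pt]
A weak edge of vanishing weight, with uniform heat-kernel and subdivision estimates (Lemma 4.1)
 & No weak edge; the explicit spectrum \eqref{eq:omega}\\[3pt]
Young's branching rule, tableau counts, the content formula and a path comparison (Lemmas 3.3, 3.4)
 & A spanning argument and one square (Lemmas~\ref{lem:split}, \ref{lem:gap})\\[3pt]
Gamma mixture and its large-deviation bound (Lemma 3.5)
 & The inequality $\log(1+x)\ge x/(1+x)$\\[3pt]
Conditional covariances of a sweep and a random tree (Section 6)
 & Visits to position $n-1$ are at least $n-1$ moves apart\\[3pt]
Martingale central limit theorem, truncation, and interpolation between sweep times (Sections 7, 8)
 & One exponential martingale at the exact time $t_n(s)$\\
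\bottomrule
\end{tabularx}
\end{center}

\noindent The last replacement also yields the untruncated approximation \eqref{eq:L2}, where \cite{Jiang} approximates the density by bounded truncations of the exponential.

\end{document}
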